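\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mass}{\mathbf{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Eul}{Eul}

\begin{document}

\title[Scalar curvature extremality in odd dimensions]{Scalar curvature extremality for odd-dimensional conformally flat manifolds and hypersurfaces of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\ge 4$ every conformally flat metric of nonnegative sectional curvature on $S^n$ is area-extremal for scalar curvature. The same holds for closed nonnegatively curved hypersurfaces of hyperbolic space and for convex hypersurfaces of the sphere. For even $n$ these statements follow from a theorem of Goette and Semmelmann. For odd $n$ the Euler characteristic vanishes, and we replace it by the index of a loop of connections. The main construction builds such a loop from a pair of maps to the light cone of Minkowski space. We also prove rigidity and extend the results to products.
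\end{abstract}

\maketitle

\section{Introduction and statement of results}

Gromov asked which Riemannian metrics cannot be enlarged without lowering the scalar curvature somewhere \cite{Gro96,Gro18}. Let $M$ and $N$ be closed, connected, oriented Riemannian manifolds of the same dimension. A smooth map $f\colon M\to N$ is a \emph{spin map} if $w_2(M)=f^*w_2(N)$. We consider spin maps with
\begin{equation}\label{eq:comparison}
\deg f\neq 0,\qquad \|\Lambda^2df\|\le 1,\qquad \scal_M\ge \scal_N\circ f .
\end{equation}
Call $N$ \emph{area-extremal} if \eqref{eq:comparison} always forces $\scal_M=\scal_N\circ f$, and \emph{area-rigid} if it forces $f$ to be a Riemannian covering. Llarull proved that round spheres of dimension at least three are area-rigid \cite{Lla}. Goette and Semmelmann proved that $N$ is area-extremal whenever its curvature operator is nonnegative and $\chi(N)\ne0$ \cite{GS}.

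It is an open problem whether the hypothesis $\chi(N)\neq 0$ can be dropped. Cecchini, Lockman, Tony and Zeidler recently dropped it for symmetric spaces \cite{CLTZ}. The basic remaining case is that of an odd-dimensional sphere with a nonsymmetric metric. Here Li, Su and Wang treated strictly convex hypersurfaces of Euclidean space \cite{LSW}, and their theorem was extended to products in \cite{LZ,FSS}. Frenck, Schick and Sch\"onlinner point out the resulting gap between even and odd spheres. They ask for a way to represent odd $\mathrm K$-theory classes by cycles adapted to a metric that does not come from a convex Euclidean hypersurface \cite[\S2]{FSS}. We construct such cycles, and use them to solve the problem for the following metrics.

\begin{thm}\label{thm:conf}
Let $N$ be a closed, connected, oriented, locally conformally flat manifold of dimension $n\ge4$ with finite fundamental group and nonnegative sectional curvature. Then $N$ is area-extremal. It is area-rigid if the sectional curvature is positive.
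\end{thm}

A \emph{convex hypersurface} of $\R^{n+1}$ or $S^{n+1}$ will mean the smooth boundary of a compact convex set with nonempty interior. In the sphere, this set is to lie in a closed hemisphere. Strict convexity is not required.

\begin{thm}\label{thm:hyp}
Let $N$ be either a closed connected immersed hypersurface of $\HH^{n+1}$ with nonnegative sectional curvature, where $n\ge4$, or a convex hypersurface of $S^{n+1}$, where $n\ge3$. Then $N$ is area-extremal. It is area-rigid if the sectional curvature is positive, which is automatic in the second case.
\end{thm}

The new content of both theorems is the case of odd $n$. They are instances of a statement about products, which extends \cite[Theorem~A]{FSS} and also records what we prove in dimension three.

\begin{thm}\label{thm:prod}
Let $N$ have a finite Riemannian covering $X\times N_1\times\dots\times N_k$ with $k\ge0$. Here $X$ is a closed connected oriented manifold with nonnegative curvature operator and $\chi(X)\ne0$, possibly a point. Each $N_i$ has odd dimension $n_i\ge3$ and is one of the following:
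\begin{enumerate}
\item[(a)] $S^{n_i}$ with a metric conformal to the round one and of nonnegative sectional curvature, satisfying $\Ric\ge\frac14\scal$ if $n_i=3$;
\item[(b)] a closed connected immersed hypersurface of $\HH^{n_i+1}$ of nonnegative sectional curvature, with all principal curvatures at least $1$ if $n_i=3$;
\item[(c)] a convex hypersurface of $\R^{n_i+1}$;
\item[(d)] a convex hypersurface of $S^{n_i+1}$.
\end{enumerate}
Then every spin map $f\colon M\to N$ satisfying \eqref{eq:comparison} has $\scal_M=\scal_N\circ f$. Suppose in addition that $\Ric_N>0$, and that either $\Ric_N<\frac12\scal_N$ or $f$ is $1$-Lipschitz. Then $f$ is a Riemannian covering.
\end{thm}

\subsection{The main idea}
Let $N$ be a sphere of odd dimension $n$. We look for a path of connections on $TN\oplus\R$ that passes through the Levi-Civita connection and is flat at both ends. If the two flat trivializations differ in a topologically nontrivial way, then one of the associated twisted Dirac operators on $M$ has a kernel. The difficulty is to keep the curvature below $\scal_N$, at every point and along the entire path.

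In cases (a)--(c), the tangent bundle with its connection is the orthogonal complement of two null vectors $p,q\colon N\to\R^{n+1,1}$. We add a spacelike direction $e$ and leave $q$ fixed. We raise $p$ to the constant height $s$, and then correct it by a multiple of a fixed timelike vector $T$ so that it remains null:
\[
\tilde p=p+se+\mu T .
\]
As $s\to\pm\infty$ the line spanned by $\tilde p$ becomes constant, so the bundle $\{\tilde p,q\}^\perp$ becomes flat. For finite $s$ its curvature turns out to be
\begin{equation}\label{eq:idea}
F=\frac1c\,(R+Z),\qquad c=\langle\tilde p,q\rangle\ge 1,
\end{equation}
where $R$ is the curvature tensor of $N$. The error $Z$ is of order $c-1$, just like the gain from the factor $1/c$. However, as a $2$-form $Z$ is divisible by a single covector. It therefore involves only $n-1$ of the $\binom n2$ coordinate planes, and for $n\ge5$ the gain outweighs the error.

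\subsection{Technical overview}
For vectors $u,v$ in a Euclidean space $W$, let $u\wedge v\in\mathfrak{so}(W)$ act by $w\mapsto\langle v,w\rangle u-\langle u,w\rangle v$, and let $|u\wedge v|$ be the area they span. Our curvature convention is $F(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so the unit sphere has $R(X,Y)=X\wedge Y$.

\begin{defn}
The \emph{mass} of $F\in\Lambda^2T^*_yN\otimes\mathfrak{so}(W)$ is
\[
\mass(F)=\inf\Big\{\sum_\nu|\alpha_\nu\wedge\beta_\nu|\,|u_\nu\wedge v_\nu|\ \Big|\ F=\sum_\nu(\alpha_\nu\wedge\beta_\nu)\otimes(u_\nu\wedge v_\nu)\Big\}.
\]
\end{defn}

This is a norm, invariant under isometries of $T_yN$ and of $W$. If $e_i$ is an orthonormal basis and each $F(e_i,e_j)$ has the form $u\wedge v$, then $\mass(F)\le\sum_{i<j}|F(e_i,e_j)|$. In particular,
\begin{equation}\label{eq:diagonal}
R(e_i,e_j)=K_{ij}\,e_i\wedge e_j\ \text{ with all }K_{ij}\ge0\quad\Longrightarrow\quad \mass(R)\le\tfrac12\scal .
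\end{equation}

\begin{defn}\label{defn:loop}
Let $N$ be a Riemannian manifold diffeomorphic to $S^n$, with $n\ge3$ odd. An \emph{admissible loop} on $N$ is an oriented Euclidean vector bundle $E\to N\times S^1$ of rank $n+1$ with a metric connection, subject to three conditions. Writing $(E_t,\nabla^t)$ for the restriction to $N\times\{t\}$ and $F^t$ for its curvature, they are:
\begin{enumerate}
\item the Euler number $\Eul(E)$ is nonzero;
\item $\mass(F^t)\le\frac12\scal_N$ at every point of $N$, for every $t$;
\item for every $t$, either the inequality in (2) is strict at some point, or $(E_t,\nabla^t)$ is isomorphic to $TN\oplus\R$ with the Levi-Civita connection.
\end{enumerate}
\end{defn}

The index theory is contained in the next statement.

\begin{prop}[proved in \S\ref{sec:index}]\label{prop:criterion}
The conclusions of Theorem~\ref{thm:prod} hold for $N=X\times N_1\times\dots\times N_k$ whenever $X$ is as in that theorem and every $N_i$ carries an admissible loop.
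\end{prop}

Its proof follows the pattern of \cite{GS,LSW,LZ,FSS}. Our main contribution is a new source of loops.

\begin{prop}[proved in \S\ref{sec:lift}]\label{prop:lift}
Let $N$ be a Riemannian manifold diffeomorphic to $S^n$, with $n\ge3$ odd. If $N$ has a balanced null pair (Definitions~\ref{defn:pair} and~\ref{defn:balanced}) whose Gauss map has nonzero degree, then $N$ carries an admissible loop.
\end{prop}

\begin{rmk}
The metrics in Theorems~\ref{thm:conf} and~\ref{thm:hyp} are in general not those of Euclidean hypersurfaces, even locally. For $n\ge4$, a conformally flat hypersurface of a space form has a principal curvature of multiplicity at least $n-1$, by the Cartan--Schouten theorem \cite{DT}. Its Ricci tensor therefore has at most two eigenvalues. Moreover, a metric that occurs on hypersurfaces of two space forms of different curvature is conformally flat \cite{dCD}.
\end{rmk}

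\begin{rmk}
There are other results for odd-dimensional targets. Mod~$2$ indices are used in \cite{GS}, with a correction in \cite{Goe}. Rotationally symmetric targets and $1$-Lipschitz maps are treated in \cite{BBHW}. For the round sphere and $1$-Lipschitz maps, the spin hypothesis was removed in \cite{WWXZ}.
\end{rmk}

\begin{rmk}
We do not settle the problem for an arbitrary metric with nonnegative curvature operator on an odd-dimensional sphere. We also do not know whether the extra hypotheses for $n_i=3$ in Theorem~\ref{thm:prod} are needed. Without them, the inequalities \eqref{eq:confineq} and \eqref{eq:hypineq} below fail in dimension three.
\end{rmk}

\subsection*{Outline}
We recall the Euclidean loop in \S\ref{sec:motivation}. Null pairs are introduced in \S\ref{sec:pairs}, where we show that the metrics (a)--(c) have balanced ones. Proposition~\ref{prop:lift} is proved in \S\ref{sec:lift}. Case (d) requires a different loop, given in \S\ref{sec:sphere}. The theorems are deduced in \S\ref{sec:index}. Appendix~\ref{sec:appendix} collects the facts about Dirac operators that we use.

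\setcounter{tocdepth}{1}
\tableofcontents

\section{Motivation from Euclidean hypersurfaces}\label{sec:motivation}

Let $\nabla$ be the Levi-Civita connection on $TN\oplus\R e$, with $e$ a parallel unit section. Let $B$ be a symmetric endomorphism of $TN$ satisfying the Codazzi equation $(\nabla_XB)Y=(\nabla_YB)X$. For tangent vectors $u,v$ we have $[u\wedge e,v\wedge e]=-u\wedge v$. This gives the following connections and curvatures:
\begin{equation}\label{eq:line}
\nabla^s_X=\nabla_X+s\,BX\wedge e,\qquad F^s(X,Y)=R(X,Y)-s^2\,BX\wedge BY .
\end{equation}

If $B$ is the shape operator of a convex hypersurface of $\R^{n+1}$, the Gauss equation gives $F^s=(1-s^2)R$. The path $s\in[-1,1]$ then has flat ends and its curvature never exceeds $R$. This is the mechanism behind \cite{LSW}.

Other metrics have Codazzi tensors too. An example is the Schouten tensor of a conformally flat metric. In general, though, the straight line \eqref{eq:line} never reaches a flat connection, and its curvature grows quadratically in $s$. The path constructed in \S\ref{sec:lift} starts out in such a direction and then bends towards a flat connection.

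\section{Null pairs on a Riemannian manifold}\label{sec:pairs}

\subsection{The complement of two null vectors}

\begin{lem}\label{lem:gauss}
Let $p,q$ be smooth maps from $N$ to the null vectors of a Minkowski space, with $c=\langle p,q\rangle>0$. Let $\pi$ be the orthogonal projection onto the Euclidean vector bundle $\{p,q\}^\perp$. The metric connection $\pi\circ d$ has curvature
\[
F(X,Y)=\frac1c\big(\pi dp(X)\wedge\pi dq(Y)+\pi dq(X)\wedge\pi dp(Y)\big).
\]
\end{lem}

\begin{proof}
The projection is
\begin{equation}\label{eq:projection}
\pi w=w-c^{-1}\langle w,q\rangle p-c^{-1}\langle w,p\rangle q .
\end{equation}
Let $\sigma$ be a section. Differentiating $\langle\sigma,p\rangle=\langle\sigma,q\rangle=0$ gives
\[
\nabla_Y\sigma=Y\sigma+c^{-1}\big(\langle\sigma,dq(Y)\rangle p+\langle\sigma,dp(Y)\rangle q\big).
\]
Since $\pi p=\pi q=0$, it follows that
\[
\nabla_X\nabla_Y\sigma=\pi(XY\sigma)+c^{-1}\big(\langle\sigma,dq(Y)\rangle\pi dp(X)+\langle\sigma,dp(Y)\rangle\pi dq(X)\big).
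\]
Take commuting vector fields $X,Y$ and antisymmetrize.
\end{proof}

Let $V=\R^{n+1,1}$, with signature $(+,\dots,+,-)$.

\begin{defn}\label{defn:pair}
A \emph{null pair} on a connected Riemannian $n$-manifold $N$ consists of smooth maps $p,q\colon N\to V$ satisfying
\[
\langle p,p\rangle=\langle q,q\rangle=0,\qquad\langle p,q\rangle=1,\qquad\langle dp,q\rangle=0,
\]
together with a bundle isometry $\{p,q\}^\perp\cong TN$ that takes $\pi\circ d$ to the Levi-Civita connection.
\end{defn}

Both $dp$ and $dq$ are then orthogonal to $p$ and $q$. So they are endomorphisms of $TN$, which we denote by $Q=dp$ and $P=dq$. Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:R}
R(X,Y)=QX\wedge PY+PX\wedge QY .
\end{equation}
Fix $T\in V$ with $\langle T,T\rangle=-1$ and $b:=-\langle p,T\rangle>0$. The \emph{Gauss map} of the pair is $\gamma=p/b-T$. It takes values in the unit sphere $S^n$ of $T^\perp$.

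For $v\in T_yN$ and $w\in T_yN\oplus\R e$, define a $2$-form with values in $\mathfrak{so}(T_yN\oplus\R e)$ by
\begin{equation}\label{eq:Z}
Z_{v,w}(X,Y)=w\wedge\big(\langle QX,v\rangle PY-\langle QY,v\rangle PX\big).
\end{equation}
It is bilinear in $(v,w)$.

\begin{defn}\label{defn:balanced}
A null pair is \emph{balanced} if, at every point and for all unit vectors $v$ and $w$,
\[
\mass(R)\le\tfrac12\scal_N\qquad\text{and}\qquad\mass(Z_{v,w})\le\tfrac14\scal_N .
\]
\end{defn}

\subsection{Conformally flat metrics}
The embedding into the light cone used here goes back to Brinkmann \cite{Bri}.

\begin{lem}\label{lem:conf}
Let $N$ be $S^n$ with the metric $e^{2u}g_{\rm round}$. Suppose that $n\ge5$ and the sectional curvature is nonnegative, or that $n=3$ and $\Ric\ge\frac14\scal$. Then $N$ has a balanced null pair whose Gauss map has degree one.
\end{lem}

\begin{proof}
The map $p(x)=e^{u(x)}(x,1)$ is null and is an isometric immersion of $N$ into $V$. Its normal planes are Lorentzian and contain $p$. Let $q$ be the unique null normal vector with $\langle p,q\rangle=1$. This is a null pair with $Q=\mathrm{id}$, and $P$ is symmetric because it is a shape operator. For $T=(0,1)$ the Gauss map is the identity.

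Let $e_j$ be an orthonormal eigenbasis of $P$, with dual basis $e^j$ and eigenvalues $\lambda_1\le\dots\le\lambda_n$. By \eqref{eq:R},
\begin{equation}\label{eq:confR}
R(e_i,e_j)=(\lambda_i+\lambda_j)\,e_i\wedge e_j .
\end{equation}
Hence $\Ric=(n-2)P+\tr P$ and $\scal=2(n-1)\tr P$, so $P$ is the Schouten tensor. For $n=3$ the hypothesis says that $P\ge0$. In both cases \eqref{eq:diagonal} applies.

Next, $Z_{v,w}=\sum_j\lambda_j\,(v^\flat\wedge e^j)\otimes(w\wedge e_j)$ has mass at most $\sum_j|\lambda_j|$. It remains to check that
\begin{equation}\label{eq:confineq}
2\sum_j|\lambda_j|\le(n-1)\sum_j\lambda_j .
\end{equation}
This is clear if $P\ge0$. Otherwise $n\ge5$ and $\lambda_1=-\delta<0$. Nonnegative curvature gives $\lambda_j\ge\delta$ for $j\ge2$, so $S:=\sum_{j\ge2}\lambda_j\ge(n-1)\delta$. Inequality \eqref{eq:confineq} now reads $(n+1)\delta\le(n-3)S$. It holds because $n+1\le(n-3)(n-1)$ for $n\ge5$.
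\end{proof}

\subsection{Hypersurfaces of hyperbolic and Euclidean space}
For a hypersurface of $\HH^{n+1}$, the null pair consists of the two hyperbolic Gauss maps \cite{Eps}. The relation between such hypersurfaces and conformal metrics is developed in \cite{EGM}.

\begin{lem}\label{lem:hyp}
Let $N$ be a closed connected immersed hypersurface of $\HH^{n+1}$ with nonnegative sectional curvature, where $n\ge3$. Then $N$ has a null pair whose Gauss map is a diffeomorphism onto $S^n$. The pair is balanced if $n\ge5$, or if all principal curvatures are at least $1$.
\end{lem}

\begin{proof}
Write the immersion as $x\colon N\to V$, with $\langle x,x\rangle=-1$. In a principal frame the Gauss equation reads
\begin{equation}\label{eq:hypR}
R(e_i,e_j)=(\kappa_i\kappa_j-1)\,e_i\wedge e_j .
\end{equation}
Thus $\kappa_i\kappa_j\ge1$ for $i\ne j$, and \eqref{eq:diagonal} applies. The second fundamental form is definite, so there is a global unit normal $\nu$ for which $B=d\nu$ is positive definite. Then
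\[
p=\nu+x,\qquad q=\tfrac12(\nu-x)
\]
is a null pair, with $Q=B+1$ and $P=\frac12(B-1)$. Its Gauss map satisfies $|d\gamma(X)|=|QX|/b$. Hence $\gamma$ is a covering of $S^n$, and so a diffeomorphism.

Let $A=B-1$, with eigenvalues $y_1\le\dots\le y_n$. Then
\[
\tfrac12\scal=\sum_{i<j}y_iy_j+(n-1)\sum_jy_j .
\]
Write $v=\sum v_ie_i$. Substituting $Q=A+2$ and $P=A/2$ in \eqref{eq:Z} gives
\[
Z_{v,w}=\frac12\sum_{i<j}y_iy_j\,(e^i\wedge e^j)\otimes\big(w\wedge(v_ie_j-v_je_i)\big)+\sum_jy_j\,(v^\flat\wedge e^j)\otimes(w\wedge e_j).
\]
For unit vectors $v,w$ its mass is at most $\frac12\sum_{i<j}|y_iy_j|+\sum_j|y_j|$. So it suffices to show that
\begin{equation}\label{eq:hypineq}
\sum_{i<j}|y_iy_j|+2\sum_j|y_j|\le\sum_{i<j}y_iy_j+(n-1)\sum_jy_j .
\end{equation}
This is clear if all $y_j\ge0$. Otherwise $n\ge5$ and $y_1=-\delta$ with $0<\delta<1$. From $\kappa_1\kappa_j\ge1$ we get $y_j\ge\delta/(1-\delta)$ for $j\ge2$. With $S=\sum_{j\ge2}y_j$, inequality \eqref{eq:hypineq} reads $(n+1)\delta\le(n-3-2\delta)S$. This follows from
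\[
(n-3-2\delta)S\ge2(1-\delta)S\ge2(n-1)\delta .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:euc}
A convex hypersurface of $\R^{n+1}$ has a balanced null pair whose Gauss map has degree $\pm1$.
\end{lem}

\begin{proof}
Let $\nu$ be the outer unit normal and $B=d\nu\ge0$. Take $p=(\nu,1)$, $q=\frac12(\nu,-1)$ and $T=(0,1)$. Then $\gamma=\nu$, $Q=B$ and $P=B/2$. The Gauss equation shows that \eqref{eq:diagonal} applies. Also $Z_{v,w}(e_i,e_j)=\frac12\kappa_i\kappa_j\,w\wedge(v_ie_j-v_je_i)$, so that $\mass(Z_{v,w})\le\frac12\sum_{i<j}\kappa_i\kappa_j=\frac14\scal$.
\end{proof}

\section{From null pairs to loops of connections}\label{sec:lift}

Fix $N$ and a null pair as in Proposition~\ref{prop:lift}. Put $a=\langle q,T\rangle$, and let $\xi$ be the projection of $T$ to $\{p,q\}^\perp=TN$. Then $T=\xi+ap-bq$. Taking the square of this vector, and differentiating $b=-\langle p,T\rangle$, we find
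\begin{equation}\label{eq:xi}
|\xi|^2=2ab-1,\qquad db(X)=-\langle QX,\xi\rangle .
\end{equation}
In particular $a>0$.

\subsection{The path}
Let $\widehat V=V\oplus\R e$, where $e$ is a spacelike unit vector orthogonal to $V$. For $\theta\in[-\frac\pi2,\frac\pi2]$, set $h=(b^2\cos^2\theta+\sin^2\theta)^{1/2}$ and
\begin{equation}\label{eq:ptheta}
p_\theta=b\cos\theta\,\gamma+\sin\theta\,e+hT=\cos\theta\,p+\sin\theta\,e+(h-b\cos\theta)T .
\end{equation}
This is a null vector that depends smoothly on $(y,\theta)\in N\times[-\frac\pi2,\frac\pi2]$. It satisfies
\[
\langle p_\theta,q\rangle=\cos\theta+a(h-b\cos\theta)>0 .
\]
We obtain a smooth family of Euclidean bundles $E_\theta=\{p_\theta,q\}^\perp\subset N\times\widehat V$ of rank $n+1$, with projections $\pi_\theta$ and connections $\nabla^\theta=\pi_\theta\circ d$. At $\theta=0$ this is $TN\oplus\R e$ with the Levi-Civita connection. At the two ends $p_{\pm\pi/2}=T\pm e$ is constant, so $\nabla^{\pm\pi/2}$ is flat by Lemma~\ref{lem:gauss}.

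\subsection{The curvature estimate}
For $|\theta|<\frac\pi2$ define
\[
s=\tan\theta,\qquad\mu=\sqrt{b^2+s^2}-b\ge0,\qquad c=1+a\mu .
\]
The following lemma makes \eqref{eq:idea} precise.

\begin{lem}\label{lem:curvature}
For $|\theta|<\frac\pi2$, the projection $\pi_0$ restricts to an isometry $E_\theta\to TN\oplus\R e$. Under this isometry the curvature of $\nabla^\theta$ is
\[
F^\theta=\frac1c\big(R+Z_{\xi,\zeta}\big),\qquad\text{where}\quad\zeta=\frac{\mu}{(b+\mu)c}\,(\xi-as\,e).
\]
\end{lem}

\begin{proof}
On $q^\perp=E_0\oplus\R q$, the map $\pi_0$ preserves inner products. The bundle $E_\theta$ is a positive definite subbundle of $q^\perp$ of the same rank as $E_0$, which proves the first claim.

We apply Lemma~\ref{lem:gauss} to $q$ and $\tilde p=p_\theta/\cos\theta=p+se+\mu T$. Here $\langle\tilde p,q\rangle=c$ and $\pi_0\tilde p=se+\mu\xi$. By \eqref{eq:projection},
\[
\pi_0\pi_\theta w=\pi_0w-c^{-1}\langle w,q\rangle(se+\mu\xi),\qquad w\in\widehat V .
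\]
So $\pi_0\pi_\theta$ is the identity on $TN$, and
\[
\pi_0\pi_\theta T=\xi-\frac ac(se+\mu\xi)=\frac1c(\xi-as\,e).
\]
Since $s$ is constant on $N$, we have $d\tilde p(X)=QX+d\mu(X)\,T$. By \eqref{eq:xi},
\[
d\mu(X)=-\frac{\mu}{b+\mu}\,db(X)=\frac{\mu}{b+\mu}\langle QX,\xi\rangle .
\]
Therefore
\[
\pi_0\pi_\theta\,d\tilde p(X)=QX+\langle QX,\xi\rangle\zeta,\qquad\pi_0\pi_\theta\,dq(X)=PX .
\]
Lemma~\ref{lem:gauss} and \eqref{eq:R} now give
\[
cF^\theta(X,Y)=R(X,Y)+\langle QX,\xi\rangle\,\zeta\wedge PY+\langle QY,\xi\rangle\,PX\wedge\zeta ,
\]
and the last two terms add up to $Z_{\xi,\zeta}(X,Y)$.
\end{proof}

\begin{lem}\label{lem:estimate}
We have $\mass(F^\theta)\le\frac12\scal_N$ for all $\theta$. If $\theta\ne0$, the inequality is strict wherever $\scal_N>0$.
\end{lem}

\begin{proof}
Since the pair is balanced, $\scal_N\ge0$ and the claim holds for $\theta=0$. It holds for $\theta=\pm\frac\pi2$ by flatness. In the remaining cases $\mu>0$. From \eqref{eq:xi} and $s^2=2b\mu+\mu^2$ we get
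\[
|\xi|^2\le|\xi-as\,e|^2<2ab+2a^2b\mu+a^2\mu^2\le2a(b+\mu)c .
\]
Hence $|\xi|\,|\zeta|<2a\mu=2(c-1)$. By Lemma~\ref{lem:curvature} and Definition~\ref{defn:balanced},
\[
\mass(F^\theta)\le\frac1c\Big(\frac12+\frac{|\xi|\,|\zeta|}{4}\Big)\scal_N ,
\]
and the coefficient of $\scal_N$ is strictly less than $\frac12$.
\end{proof}

\subsection{Closing the path}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Let $S^{n+1}$ be the unit sphere of $T^\perp\subset\widehat V$, and define
\[
\Phi_\theta=p_\theta/h-T=(b\cos\theta\,\gamma+\sin\theta\,e)/h\colon N\to S^{n+1}.
\]
The bundles $E_\theta$ and $\Phi_\theta^*TS^{n+1}=\{p_\theta,T\}^\perp$ are both complements to the null line $\R p_\theta$ in $p_\theta^\perp$. So both are canonically isometric to $p_\theta^\perp/\R p_\theta$, and we regard $\nabla^\theta$ as a connection on $\Phi_\theta^*TS^{n+1}$.

At the ends, $\Phi_{\pm\pi/2}=\pm e$ is constant and $\nabla^{\pm\pi/2}$ is the trivial connection on $N\times T_{\pm e}S^{n+1}$. Indeed, a constant vector $w$ corresponds to a section $w+\lambda p_{\pm\pi/2}$ of $E_{\pm\pi/2}$ for some function $\lambda$. Its derivative $d\lambda\cdot p_{\pm\pi/2}$ projects to zero.

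Write $S^1=\R/2\Z$ and define a smooth map $\Phi\colon N\times S^1\to S^{n+1}$ in two pieces. For $t\in[0,1]$, take $\Phi_{\theta(t)}$, where $\theta(t)$ increases from $-\frac\pi2$ to $\frac\pi2$ and is constant near the endpoints. For $t\in[1,2]$, take a path of constant maps from $e$ to $-e$ that is stationary near the endpoints. Let $E=\Phi^*TS^{n+1}$. In the directions along $N$, give $E$ the connection $\nabla^{\theta(t)}$ for $t\in[0,1]$ and the trivial connection for $t\in[1,2]$. In the direction of $S^1$, use the pullback of the Levi-Civita connection. The result is a smooth metric connection.

Deforming $b$ to the constant function $1$ deforms $\Phi_\theta$ to the suspension $\cos\theta\,\gamma+\sin\theta\,e$. The piece over $[1,2]$ has one-dimensional image. Thus $\deg\Phi=\pm\deg\gamma$. As $n+1$ is even,
\[
\Eul(E)=\chi(S^{n+1})\deg\Phi=\pm2\deg\gamma\ne0 .
\]
Finally, $\scal_N$ is positive somewhere, since otherwise $\mass(R)\le\frac12\scal_N$ would make the sphere $N$ flat. Conditions (2) and (3) of Definition~\ref{defn:loop} therefore follow from Lemma~\ref{lem:estimate}.
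\end{proof}

\section{Convex hypersurfaces of the sphere}\label{sec:sphere}

A hypersurface of $S^{n+1}\subset\R^{n+2}$ has Euclidean normal planes, so its normal bundle contains no null vectors. We use \eqref{eq:line} to remove the extrinsic curvature, and a contraction of the hemisphere to remove the rest.

\begin{prop}\label{prop:sphere}
For odd $n\ge3$, every convex hypersurface $N=\partial\Omega\subset S^{n+1}$ carries an admissible loop.
\end{prop}

\begin{proof}
Let $\nu$ be the outer unit normal and $B\ge0$ the shape operator. Put $\sigma_2=\sum_{i<j}\kappa_i\kappa_j$, so that $\frac12\scal_N=\binom n2+\sigma_2$. If $\sigma_2$ vanishes identically, then $N$ is a round sphere, and Lemma~\ref{lem:conf} and Proposition~\ref{prop:lift} apply. So assume that $\sigma_2>0$ at some point.

Let $o$ be the center of a closed hemisphere containing $\Omega$. Trivialize $TS^{n+1}$ over this hemisphere by radial parallel transport to $W=T_oS^{n+1}$. We define three consecutive paths of metric connections on $N\times W\cong TN\oplus\R\nu$.

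For $r\in[0,1]$, let $\phi_r(\exp_ov)=\exp_o(rv)$. The first path consists of the pullbacks $\nabla_{(r)}$ of the Levi-Civita connection of $S^{n+1}$ by $\phi_r|_N$. It starts at the trivial connection $d$. At distance $\ell\le\frac\pi2$ from $o$, the singular values of $d\phi_r$ are $r$ and $\sin(r\ell)/\sin\ell$. They are at most $1$, and less than $1$ for $r<1$. So the curvature $d\phi_r(X)\wedge d\phi_r(Y)$ has mass at most $\binom n2$.

The second path is \eqref{eq:line} with $e=\nu$, where $s$ decreases from $1$ to $-1$. It starts at $\nabla^1=\nabla_{(1)}$. By the Gauss equation,
\begin{equation}\label{eq:sphR}
F^s(e_i,e_j)=\big(1+(1-s^2)\kappa_i\kappa_j\big)\,e_i\wedge e_j ,
\end{equation}
which has mass at most $\binom n2+(1-s^2)\sigma_2$.

Let $\rho\colon N\to\mathrm O(W)$ be the reflection in $\nu^\perp$. Then $\nabla^{-1}=\rho\nabla^1\rho$. The third path is $\rho\nabla_{(r)}\rho$, where $r$ decreases from $1$ to $0$. Its curvatures have the same masses as those of the first path.

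The last connection $\rho\,d\,\rho$ is taken to $d$ by the gauge transformation $g=\rho_0\rho\colon N\to\mathrm{SO}(W)$, where $\rho_0$ is any fixed reflection. Reparametrize the three paths to be stationary near their endpoints, and glue the two ends by $g$. This gives an oriented bundle $E\to N\times S^1$ with a metric connection. The mass bounds above give condition (2) of Definition~\ref{defn:loop}. At a point where $\sigma_2>0$ the inequality is strict for every connection except $\nabla^0$, which is the Levi-Civita connection. This gives condition (3).

Up to sign, $\Eul(E)$ is the degree of $y\mapsto g(y)w$ for a unit vector $w\in W$. Up to $\rho_0$, this map is the composite of $\nu\colon N\to S(W)$ with the map $v\mapsto w-2\langle v,w\rangle v$ of $S(W)$. The first has degree $\chi(\Omega)=1$ by the Poincar\'e--Hopf theorem. The second is even, and a generic point has exactly two preimages $\pm v$. For odd $n$ the antipodal map preserves orientation, so the second map has degree $\pm2$. Hence $\Eul(E)=\pm2$.
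\end{proof}

\section{The families index and scalar curvature comparison}\label{sec:index}

Let $N=X\times N_1\times\dots\times N_k$ be as in Proposition~\ref{prop:criterion}, with admissible loops $E_i\to N_i\times S^1$. Let $f=(f_0,f_1,\dots,f_k)\colon M\to N$ be a spin map satisfying \eqref{eq:comparison}. Each component satisfies $\|\Lambda^2df_i\|\le1$.

\subsection{A Dirac operator with kernel}
Over $Y=M\times T^k$, with torus coordinates $t=(t_1,\dots,t_k)$, form the oriented Euclidean bundle with connection
\[
\mathbf E=f_0^*TX\oplus\bigoplus_{i=1}^k(f_i,t_i)^*E_i .
\]
Its rank equals $\dim Y$ and is even. Since $H^2(N_i\times S^1;\Z/2)=0$ and $f$ is a spin map, $w_2(\mathbf E)=w_2(Y)$. Let $\cS$ be the spinor bundle of $TY\oplus\mathbf E$, as in Appendix~\ref{sec:appendix}. Clifford multiplication by $TM$ defines a self-adjoint Dirac operator $D_t$ on the restriction of $\cS$ to each $M\times\{t\}$.

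\begin{lem}\label{lem:kernel}
There is $t\in T^k$ with $\ker D_t\ne0$.
\end{lem}

\begin{proof}
We detect the index of the family by the usual device of stretching the torus. For the metric $g_M+r^2dt^2$, the Dirac operator on $Y$ is $\cD_r=D+r^{-1}D'$. Here $D$ acts on each slice as $D_t$, and $D'$ is the part along $T^k$. By \eqref{eq:index}, the index of $\cD_r$ is
\[
\pm\Eul(\mathbf E)=\pm\deg(f)\,\chi(X)\prod_{i=1}^k\Eul(E_i)\ne0 .
\]
Suppose that all $D_t$ are invertible. By compactness of $T^k$ there is $\delta>0$ with $\|D\psi\|\ge\delta\|\psi\|$ for all smooth sections $\psi$. Because the metric is a product, $DD'+D'D$ is a bundle endomorphism, given by the mixed components of the curvature of $\cS$. Let $C$ bound its norm. Then $\|\cD_r\psi\|^2\ge(\delta^2-C/r)\|\psi\|^2$. So $\cD_r$ is invertible for large $r$, a contradiction.
\end{proof}

\subsection{Extremality and rigidity}

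\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Choose $t$ and $\psi\ne0$ with $D_t\psi=0$. Let $F_0$ be the curvature tensor of $X$, and for $i\ge1$ let $F_i$ be the curvature of $E_i$ over $N_i\times\{t_i\}$. In the notation of Appendix~\ref{sec:appendix}, the Lichnerowicz formula gives
\begin{equation}\label{eq:lich}
0=\int_M|\nabla\psi|^2+\frac14\scal_M|\psi|^2+\sum_{i=0}^k\langle\cR(F_i,df_i)\psi,\psi\rangle .
\end{equation}
We apply Lemma~\ref{lem:GS} for $i=0$ and Lemma~\ref{lem:mass} for $i\ge1$, and obtain
\[
0\ge\int_M|\nabla\psi|^2+\Big(\frac{\scal_M-\scal_N\circ f}{4}+\frac12\sum_{i=1}^k\big(\tfrac12\scal_{N_i}-\mass(F_i)\big)\circ f_i\Big)|\psi|^2 .
\]
Every summand is nonnegative, so every summand vanishes. In particular $\psi$ is parallel, and $|\psi|$ is a positive constant. It follows that $\scal_M=\scal_N\circ f$.

The map $f$ is surjective because its degree is nonzero. Hence we also get $\mass(F_i)=\frac12\scal_{N_i}$ on all of $N_i$. By condition (3) of Definition~\ref{defn:loop}, each $F_i$ is then the curvature tensor of $N_i$. So Lemma~\ref{lem:GS} applies to every term of the sum in \eqref{eq:lich}, and the argument of \cite{GS} finishes the proof as follows.

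The quantity $\kappa$ in Lemma~\ref{lem:GS} is additive over the factors of a product. Thus \eqref{eq:lich} yields $\int_M(\scal_N\circ f-\kappa(df))\le0$. The integrand is nonnegative, so $\kappa(df)=\scal_N\circ f$. At a given point, let $\ell_1\ge\ell_2\ge\cdots$ be the singular values of $df$, and let $v_j$ be the corresponding orthonormal basis of the tangent space of $N$. By \eqref{eq:kappa},
\begin{equation}\label{eq:equality}
\ell_j\ell_l=1\qquad\text{whenever }\ \sec(v_j,v_l)>0 .
\end{equation}

We claim that $\ell_1\le1$ under either of the two rigidity hypotheses. This is immediate if $f$ is $1$-Lipschitz. If $\Ric_N(v_1,v_1)<\frac12\scal_N$, then $\sec(v_j,v_l)>0$ for some distinct $j,l\ge2$. In that case $\ell_1^2=(\ell_1\ell_j)(\ell_1\ell_l)\le1$.

If moreover $\Ric_N>0$, then every index occurs in a pair as in \eqref{eq:equality}. Hence all $\ell_j=1$. So $f$ is a local isometry between closed connected manifolds, and therefore a Riemannian covering.
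\end{proof}

\subsection{Proof of Theorems~\ref{thm:conf}, \ref{thm:hyp} and~\ref{thm:prod}}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Pull the given covering of $N$ back to $M$. Some component of the pullback maps to $X\times N_1\times\dots\times N_k$ with nonzero degree. This map is again a spin map satisfying \eqref{eq:comparison}. The component covers $M$, so the conclusions for it imply those for $f$. We may therefore assume that $N$ is the product itself.

Factors of types (a), (b) and (c) carry admissible loops by Proposition~\ref{prop:lift} and Lemmas~\ref{lem:conf}, \ref{lem:hyp} and~\ref{lem:euc}. Factors of type (d) carry them by Proposition~\ref{prop:sphere}. Proposition~\ref{prop:criterion} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:conf} and~\ref{thm:hyp}]
By Kuiper's theorem, a closed simply connected locally conformally flat manifold is conformally diffeomorphic to the round sphere \cite{Kui}. This applies to the universal cover of $N$ in Theorem~\ref{thm:conf}. For odd $n$, both theorems are thus the case of Theorem~\ref{thm:prod} in which $k=1$ and $X$ is a point.

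For even $n$, take $k=0$ and let $X$ be the universal cover of $N$. It is a sphere, so $\chi(X)=2$. Its curvature operator is nonnegative by \eqref{eq:confR}, \eqref{eq:hypR}, or \eqref{eq:sphR} with $s=0$; these formulas hold in every dimension.

Finally, positive sectional curvature in dimension $n\ge3$ implies $0<\Ric_N<\frac12\scal_N$. This gives the rigidity statements.
\end{proof}

\appendix

\section{Twisted Dirac operators}\label{sec:appendix}

Our reference for this appendix is \cite{LM}. Let $Y$ be a closed oriented Riemannian manifold of even dimension. Let $\mathbf E$ be an oriented Euclidean bundle of rank $\dim Y$ with a metric connection, such that $w_2(\mathbf E)=w_2(Y)$. Then $TY\oplus\mathbf E$ has a graded complex spinor bundle $\cS$. It carries Clifford multiplications $\mathsf c$ by $TY$ and $\hat{\mathsf c}$ by $\mathbf E$. Locally, $\cS$ is the spinor bundle of $Y$ twisted by the graded spinor bundle of $\mathbf E$. The graded Chern character of the latter is, up to sign, the Euler class of $\mathbf E$ times $\widehat A(\mathbf E)^{-1}$. The Euler class already has top degree. The Atiyah--Singer theorem therefore gives, for the Dirac operator $\cD$ on $\cS$,
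\begin{equation}\label{eq:index}
\operatorname{ind}\cD=\pm\Eul(\mathbf E).
\end{equation}

The element $u\wedge v\in\mathfrak{so}(\mathbf E)$ acts on $\cS$ as $-\frac12\hat{\mathsf c}(u\wedge v)$. Suppose that over $M$ a summand of $\mathbf E$ is the pullback of a bundle with curvature $F=\sum_\nu\omega_\nu\otimes\eta_\nu$, along a map with differential $L$. This summand contributes the term
\[
\cR(F,L)=-\frac12\sum_\nu\mathsf c(L^*\omega_\nu)\,\hat{\mathsf c}(\eta_\nu)
\]
to the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\scal_M+\sum\cR$.

\begin{lem}\label{lem:mass}
If $\|\Lambda^2L\|\le1$, then $\|\cR(F,L)\|\le\frac12\mass(F)$.
\end{lem}

\begin{proof}
Clifford multiplication by a simple bivector $\omega$ has operator norm $|\omega|$. If $\omega$ is simple, then so is $L^*\omega$, and $|L^*\omega|\le|\omega|$. Apply this to a decomposition of $F$ into simple terms, and take the infimum.
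\end{proof}

The last lemma is the estimate of Goette and Semmelmann \cite{GS}. We include their argument.

\begin{lem}\label{lem:GS}
Let $R$ be a Riemannian curvature tensor with nonnegative curvature operator and scalar curvature $\scal$. For an orthonormal basis $e_j$ of the source of $L$, put $\kappa(L)=\sum_{j,l}\langle R(Le_j,Le_l)Le_l,Le_j\rangle$. Then
\[
\cR(R,L)\ge-\tfrac18\big(\scal+\kappa(L)\big).
\]
If $\|\Lambda^2L\|\le1$, then $\kappa(L)\le\scal$.
\end{lem}

\begin{proof}
Write $R=\sum_\nu\omega_\nu\otimes\omega_\nu$. The operators $x_\nu=\mathsf c(L^*\omega_\nu)$ and $z_\nu=\hat{\mathsf c}(\omega_\nu)$ commute and are skew-adjoint. Hence $(x_\nu+z_\nu)^2\le0$, and so $\cR(R,L)\ge\frac14\sum_\nu(x_\nu^2+z_\nu^2)$.

The Clifford square of a $2$-form $\omega$ is $-|\omega|^2+\omega\wedge\omega$, and the Bianchi identity says that $\sum_\nu\omega_\nu\wedge\omega_\nu=0$. It follows that $\sum_\nu x_\nu^2=-\frac12\kappa(L)$ and $\sum_\nu z_\nu^2=-\frac12\scal$. This proves the first claim.

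Let $\ell_j$ be the singular values of $L$, and $v_j$ the corresponding orthonormal vectors in its target. Then
\begin{equation}\label{eq:kappa}
\kappa(L)=\sum_{j\ne l}\ell_j^2\ell_l^2\sec(v_j,v_l).
\end{equation}
The second claim follows, since $\sec\ge0$ and $\ell_j\ell_l\le1$ for $j\neq l$.
\end{proof}

\begin{thebibliography}{WWXZ}

\bibitem[BBHW]{BBHW} C.~B\"ar, S.~Brendle, B.~Hanke and Y.~Wang, \emph{Scalar curvature rigidity of warped product metrics}, SIGMA \textbf{20} (2024), 035.

\bibitem[Bri]{Bri} H.~W.~Brinkmann, \emph{On Riemann spaces conformal to Euclidean space}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 1--3.

\bibitem[CLTZ]{CLTZ} S.~Cecchini, S.~Lockman, T.~Tony and R.~Zeidler, \emph{Scalar curvature rigidity for compact symmetric spaces}, arXiv:2612.31341.

\bibitem[dCD]{dCD} M.~do Carmo and M.~Dajczer, \emph{Riemannian metrics induced by two immersions}, Proc. Amer. Math. Soc. \textbf{86} (1982), 115--119.

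\bibitem[DT]{DT} M.~Dajczer and R.~Tojeiro, \emph{Submanifold theory: beyond an introduction}, Springer, 2019.

\bibitem[EGM]{EGM} J.~M.~Espinar, J.~A.~G\'alvez and P.~Mira, \emph{Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. \textbf{11} (2009), 903--939.

\bibitem[Eps]{Eps} C.~L.~Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. \textbf{372} (1986), 96--135.

\bibitem[FSS]{FSS} G.~Frenck, T.~Schick and L.~Sch\"onlinner, \emph{Scalar curvature rigidity for products of convex hypersurfaces and even dimensional manifolds}, arXiv:2607.09472.

\bibitem[Goe]{Goe} S.~Goette, \emph{Scalar curvature estimates by parallel alternating torsion}, Trans. Amer. Math. Soc. \textbf{363} (2011), 165--183.

\bibitem[Gro96]{Gro96} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional analysis on the eve of the 21st century, Vol.~II, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

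\bibitem[Gro18]{Gro18} M.~Gromov, \emph{A dozen problems, questions and conjectures about positive scalar curvature}, Foundations of mathematics and physics one century after Hilbert, Springer, 2018, 135--158.

\bibitem[GS]{GS} S.~Goette and U.~Semmelmann, \emph{Scalar curvature estimates for compact symmetric spaces}, Differential Geom. Appl. \textbf{16} (2002), 65--78.

\bibitem[Kui]{Kui} N.~H.~Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. \textbf{50} (1949), 916--924.

\bibitem[Lla]{Lla} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem[LM]{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem[LSW]{LSW} Y.~Li, G.~Su and X.~Wang, \emph{Spectral flow, Llarull's rigidity theorem in odd dimensions and its generalization}, Sci. China Math. \textbf{67} (2024), 1103--1114.

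\bibitem[LZ]{LZ} S.~Lockman and R.~Zeidler, \emph{Scalar curvature rigidity for products of convex hypersurfaces}, arXiv:2606.15710.

\bibitem[WWXZ]{WWXZ} G.~Wang, J.~Wang, Z.~Xie and B.~Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.

\end{thebibliography}

\end{document}
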